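\documentclass[reqno, 12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\date{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\centerline{\large{\bf On the uniqueness of singular solutions}}
\centerline{\large{\bf to continuity equations with Sobolev coefficients}}

\vspace*{0.4cm}

\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract}

We find classes of possibly singular measures in which the Cauchy problem for the continuity
equation is uniquely solvable for every vector field of class $W^{1,p}$, $p>d$, with bounded
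divergence. They consist of the measures vanishing on all Carleson sets of a given order.
The largest admissible order is $p-1$ for signed solutions and $p$ for nonnegative ones.

\section*{Introduction}

This paper deals with the Cauchy problem
$$
\partial_t\mu_t+\dv(b\mu_t)=0,\quad \mu_0=\nu
$$
on $\R^d$, $d\ge2$, where the field $b$ is continuous but not Lipschitzian in $x$,
and the measures $\mu_t$ are allowed to be signed and singular.

Under the Osgood condition all bounded measures form a uniqueness class (see \cite{AB}).
For rougher fields the class has to be restricted. Nonnegative solutions are superpositions
of trajectories of $b$ (see \cite{A08}), but signed ones need not be (see \cite{BG}).
The theory of DiPerna and Lions \cite{DL}, extended to $BV$ fields by Ambrosio \cite{A04},
treats Sobolev fields with bounded divergence and solutions with sufficiently
integrable densities. For continuous Sobolev fields, that is, for $W^{1,p}$ with $p>d$,
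the absolutely continuous case is now settled. Caravenna and Crippa \cite{CC} proved that
the trajectory is unique for almost every initial point, and very recently Colombo and
Sorella \cite{CS} and Huysmans \cite{H} proved the uniqueness of signed solutions with
merely integrable densities. For $p<d$ even nonnegative integrable solutions can be
nonunique (see \cite{BCD}, \cite{BCK}).

Bogachev, Da Prato, R\"ockner and Shaposhnikov \cite{BDRS} raised the problem of finding
classes of existence and uniqueness that go beyond absolutely continuous measures.
Their classes are defined through smooth approximations of $b$, depend on $b$, and were made explicit in
dimension one and for fields of a special structure. For general Sobolev fields no such class
seems to be known. Ambrosio and Figalli \cite{AF} obtained well-posedness for almost every
initial measure, with an exceptional set depending on $b$. The examples of Fefferman, Pooley
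and Rodrigo \cite{FPR} show that an incompressible Sobolev flow can collapse a set of
full Hausdorff dimension to a point.

Here we solve this problem for $p>d$ and determine the exact thresholds.
We call a compact set $E\subset\R^d$ a {\it Carleson set of order} $a>0$ if
$$
\int_{\R^d}\Bigl(\log^{+}\frac{1}{\dist(x,E)}\Bigr)^{a}\,dx<\infty,
$$
and denote by $\M_a$ the space of bounded signed measures whose variation vanishes on all such sets.
On the circle and for $a=1$ these are the Beurling--Carleson sets of function theory
(see \cite{Ca}, \cite{IN}). The spaces $\M_a$ increase with $a$. Each of them contains all absolutely
continuous measures, and also a typical probability measure in the sense of Baire category, which is
concentrated on a set of Hausdorff dimension zero. For the family of all fields in
$L^1([0,T],W^{1,p})$ with bounded divergence we prove the following:

\smallskip
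{\it signed solutions with values in $\M_a$ are unique if and only if $a\le p-1$;}

{\it nonnegative solutions with initial data in $\M_a$ are unique if and only if $a\le p$.}
\smallskip

\noindent
In both cases the solution exists and stays in $\M_a$. Precise statements are given in
Theorems \ref{th1}, \ref{th2}, \ref{th3} and Corollary \ref{c1}.
The gap between the two thresholds is a feature of singular measures: for densities in
Lebesgue spaces the signed and nonnegative thresholds coincide (see \cite{BCK}, \cite{CS}, \cite{H}).

The scale $\M_a$ is forced by the problem. Any linear space of measures that is invariant under
restrictions and diffeomorphisms and is a uniqueness class for all our fields
lies in $\M_a$ for every $a>p-1$ (Corollary \ref{c2}). We also show that the
$\M_{p-1}$-part of an arbitrary signed solution is transported by the flow, and we
characterize the sets of nonuniqueness of trajectories for fields with gradient in the
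Lorentz space $L^{p,1}$. Two borderline questions that we leave open are stated in Remark \ref{open}.

\section{Main results}

Throughout, $d\ge 2$ and $d<p<\infty$. We consider the problem
\begin{equation}\label{e1}
\partial_t\mu+\dv(b\mu)=0,\quad \mu|_{t=0}=\nu
\end{equation}
on $\R^d\times[0,T]$, where $\nu$ is a bounded signed Borel measure and
\begin{equation}\label{hb}
b\in L^1([0,T],W^{1,p}(\R^d,\R^d)),\quad \dv b\in L^1([0,T],L^\infty(\R^d)).
\end{equation}
We take a Borel version of $b$ such that $b_t=b(\cdot,t)$ is continuous for every $t$.
The total variation of a measure $m$ is denoted by $\|m\|$, the Lebesgue measure of a set $A$
by $|A|$, and the $r$-neighborhood of $A$ by $A^r$. Unless otherwise stated, the positive
constants $C$ and $c$ depend only on $d$ and $p$.

A {\it solution} to (\ref{e1}) is a measurable family $(\mu_t)_{t\in[0,T]}$ of bounded signed measures such that
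\begin{equation}\label{int}
\int_0^T\bigl(1+\|b_t\|_{W^{1,p}}\bigr)\|\mu_t\|\,dt<\infty
\end{equation}
and, for every $\psi\in C_0^\infty(\R^d)$ and almost every $s$,
\begin{equation}\label{weak}
\int\psi\,d\mu_s=\int\psi\,d\nu+\int_0^s\int\langle b,\nabla\psi\rangle\,d\mu_t\,dt.
\end{equation}
Families that agree for almost all $t$ are identified. Condition (\ref{int}) holds if
$\|\mu_t\|$ is bounded; for $b\in L^\infty([0,T],W^{1,p})$ it only says that the measure
$\mu_t(dx)\,dt$ is bounded. By the usual approximation, for almost every $s$ we also have
\begin{equation}\label{weak2}
\int u(x,s)\,d\mu_s=\int u(x,0)\,d\nu+\int_0^s\int\bigl[\partial_tu+\langle b,\nabla u\rangle\bigr]\,d\mu_t\,dt
\quad\forall\,u\in C^1_0(\R^{d+1}).
\end{equation}

A {\it trajectory} is an absolutely continuous solution of $\dot\gamma=b(\gamma,t)$ on $[0,T]$.
By Carath\'eodory's theorem, at least one trajectory passes through each point $(x,s)$.
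Let $P_s$ be the set of those $x$ for which there is more than one. The trajectories meeting a
compact set form a compact subset of $C([0,T],\R^d)$. Hence $P_s$ is $\sigma$-compact, and the
trajectory through $(x,s)$ depends continuously on $x\notin P_s$. For $x\notin P_0$ the trajectory
starting at $x$ is denoted by $X_t(x)$.

Set $\ell_E(x)=\log^+(1/\dist(x,E))$. A set is called {\it $a$-thin} if it is covered by countably
many Carleson sets of order $a$. A bounded set $A$ with $\ell_A\in L^a$ is $a$-thin, since
$\ell_A=\ell_{\overline A}$. Every bounded measure $m$ is uniquely written as the sum of a measure
$m^*\in\M_{p-1}$ and a measure concentrated on a $(p-1)$-thin set; to see this, maximize $|m|$ over
countable unions of Carleson sets of order $p-1$.

\begin{theorem}\label{th1}
Suppose that {\rm(\ref{hb})} holds.

{\rm(i)} For every $\nu\in\M_{p-1}$ problem {\rm(\ref{e1})} has exactly one solution such that
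$\mu_t\in\M_{p-1}$ for almost all $t$. One has $|\nu|(P_0)=0$ and $\mu_t=\nu\circ X_t^{-1}$.

{\rm(ii)} For every bounded measure $\nu$ and every solution to {\rm(\ref{e1})} one has
$\mu_t^*=\nu^*\circ X_t^{-1}$ for almost all $t$.
\end{theorem}

The next example gives a simple test for membership in $\M_a$ and shows that these spaces are distinct.

\begin{example}\label{ex1}\rm
Suppose that for some $K$ and all $x$ and $r\le1$
\begin{equation}\label{fr}
|\nu|(B(x,r))\le Kr^d\log^a(e/r).
\end{equation}
Then $\nu\in\M_a$. Indeed, a compact set $E$ is covered by at most $Cr^{-d}|E^r|$ balls of radius $r$,
and $|E^r|\log^a(1/r)\to0$ as $r\to0$ if $\ell_E\in L^a$.

Now take the symmetric Cantor set in $[0,1]$ whose $n$th generation consists of $2^n$ intervals of
length $l_n=2^{-n}(n+1)^{-a}$. Let $E$ be its product with $[0,1]^{d-1}$ and let $\sigma_a$ be the
natural probability measure on $E$. For $l_{n+1}\le r<l_n$ the number $n+1$ is comparable with
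$\log(e/r)$, and
$$
\sigma_a(B(x,r))\le C2^{-n}r^{d-1},\quad |E^r|\le C(n+1)^{-a}.
$$
So $\sigma_a$ satisfies (\ref{fr}) and belongs to $\M_a$, while $E$ is a Carleson set of every order less than $a$.
\end{example}

The proof of Theorem \ref{th1} rests on Smirnov's decomposition and on a Gronwall type inequality
for curves that can reverse the direction of time. The change of time
$t\mapsto\int_0^t(1+\|b_s\|_{W^{1,p}})\,ds$ preserves null sets, trajectories, solutions and
(\ref{hb}). So until the end of that proof we assume that
$$
\|b_t\|_{W^{1,p}}\le1\quad\hbox{for all } t.
$$
In particular, $b$ is bounded. Set $q=(d+p)/2$ and
$$
g(x,t)=\sup_{r>0}r^{-d/q}\|\nabla b_t\|_{L^q(B(x,r))}.
$$
By the maximal theorem, $\|g(\cdot,t)\|_p\le C\|\nabla b_t\|_p$. Morrey's inequality reads
\begin{equation}\label{mor}
|b_t(x)-b_t(y)|\le Cr^{1-d/q}\|\nabla b_t\|_{L^q(B(y,r))},\quad |x-y|\le r,
\end{equation}
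and also holds with $p$ in place of $q$. For a trajectory $\gamma$ set
$$
\Lambda(\gamma)=\int_0^Tg(\gamma(t),t)\,dt,\quad H(\gamma)=\int_0^Tg(\gamma(t),t)^p\,dt.
$$
By \cite{DL}, there is a number $K$ with the following property. For every fixed $s$ there are trajectories
$\gamma_y$ with $\gamma_y(s)=y$, defined for almost all $y$ and measurable in $y$, such that for each $t$
the image of Lebesgue measure under $y\mapsto\gamma_y(t)$ has density at most $K$.
By Minkowski's inequality and Fubini's theorem,
\begin{equation}\label{LH}
\int_{\R^d}\Lambda(\gamma_y)^p\,dy<\infty,\quad \int_{\R^d}H(\gamma_y)\,dy<\infty.
\end{equation}

The first lemma uses the one-sided estimate of Caravenna and Crippa \cite{CC}, which develops the
method of Crippa and De Lellis \cite{CDL}.

\begin{lemma}\label{l1}
Let $s,t\in[0,T]$. The set $P_s$ is $p$-thin. If $a\le p$ and $A$ is $a$-thin, then the set
$A'=\{\gamma(s)\colon \gamma \hbox{ is a trajectory},\ \gamma(t)\in A\}$ is $a$-thin.
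\end{lemma}
\begin{proof}
By (\ref{mor}), $|b_t(x)-b_t(y)|\le Cg(y,t)|x-y|$. Hence every trajectory $\gamma$ satisfies
$$
\max|\gamma-\gamma_y|\le e^{C\Lambda(\gamma_y)}|\gamma(s)-y|
$$
whenever $\Lambda(\gamma_y)<\infty$. Let $E_k$ be the set of points $x$ with $|x|\le k$ such that two
trajectories through $(x,s)$ are at some moment at least $1/k$ apart. Comparing both with $\gamma_y$,
we get $1/k\le2e^{C\Lambda(\gamma_y)}\dist(y,E_k)$, so
\begin{equation}\label{pe}
\ell_{E_k}(y)\le\log(2k)+C\Lambda(\gamma_y).
\end{equation}
Since $\ell_{E_k}$ has bounded support, it belongs to $L^p$. Thus $P_s=\bigcup_kE_k$ is $p$-thin.
For the second assertion we can assume that $A$ is a Carleson set of order $a$. Then $A'$ is bounded, and
the same comparison gives $\ell_{A'}(y)\le\ell_A(\gamma_y(t))+C\Lambda(\gamma_y)$. Hence $\ell_{A'}\in L^a$.
\end{proof}

A {\it zigzag} is a Lipschitzian curve $\Gamma=(\xi,\theta)$ in $\R^d\times[0,T]$, defined on a compact
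interval, such that $\xi'=\theta'b(\xi,\theta)$ almost everywhere. Its {\it duration} is $\tau=\int|\theta'|$.
Subarcs, reversals and concatenations of zigzags are zigzags. These curves appear in \cite{AB} and are called
forward-backward curves in \cite{CC}. Colombo and Sorella \cite{CS} proved, by estimating optimal matchings,
that no zigzag can leave the trajectory of almost every point. The next lemma is a quantitative
counterpart of their theorem; we prove it by a subdivision argument.

\begin{lemma}\label{l2}
Let $\gamma$ be a trajectory with $H(\gamma)<\infty$ and let $(\xi,\theta)$ be a zigzag of duration $\tau$
defined on $[0,1]$. Then $z=\xi-\gamma\circ\theta$ satisfies
$$
|z(1)|\le2|z(0)|\exp\bigl(C\tau H(\gamma)^{1/(p-1)}\bigr).
$$
\end{lemma}
\begin{proof}
Call a triple consisting of a zigzag $\Gamma$, a trajectory $\gamma$ and a number $r>0$ a {\it crossing} if
$|z|\le r/4$ at the beginning of $\Gamma$ and $|z|\ge r/2$ at its end. Let $\tau$ be the duration of $\Gamma$, let
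$I$ be the range of $\theta$, so that $|I|\le\tau$, and set
$$
e=\int_I\|\nabla b_t\|_{L^q(B(\gamma(t),r))}^p\,dt.
$$
We have $z'=\theta'\bigl(b(\xi,\theta)-b(\gamma\circ\theta,\theta)\bigr)$ almost everywhere.
Integrating up to the first moment when $|z|=r/2$ and using (\ref{mor}) with exponent $p$, we find that
\begin{equation}\label{crude}
\tau\ge cr^{d/p}
\end{equation}
for every crossing. We claim that for some $c_0=c_0(d,p)>0$ every crossing also satisfies
\begin{equation}\label{cross}
\tau^{p-1}e\ge c_0r^{dp/q}.
\end{equation}

Since $q>d$, we can fix an integer $m$ with $\varkappa:=3m^{-1}(16m)^{d/q}<1$. Suppose that a crossing violates
(\ref{cross}). Set $\varrho=r/(16m)$ and $R_i=r/4+(4i-2)\varrho$, $i=1,\dots,m$. Let $\Gamma_i$ be the arc
of $\Gamma$ between the first moments when $|z|=R_i$ and $|z|=R_i+\varrho$. These arcs do not overlap. Let $\gamma_i$ be
a trajectory through the initial point $(x_i,t_i)$ of $\Gamma_i$ and let $h_i=\gamma_i-\gamma$, so that
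$|h_i(t_i)|=R_i<r/2$. On any subinterval of $I$ where $|h_i|\le r$, the variation of $h_i$ is at most
$$
Cr^{1-d/q}\int_I\|\nabla b_t\|_{L^q(B(\gamma(t),r))}\,dt\le Cr^{1-d/q}(\tau^{p-1}e)^{1/p}\le Cc_0^{1/p}r.
$$
We choose $c_0$ so that the right-hand side does not exceed $\varrho/2$. By continuity,
$\bigl||h_i|-R_i\bigr|\le\varrho/2$ on the whole of $I$. This has two consequences.
First, $(\Gamma_i,\gamma_i,\varrho)$ is a crossing. Second, for $t\in I$ the balls $B(\gamma_i(t),\varrho)$ are disjoint
and lie in $B(\gamma(t),r)$. As $p>q$, the quantities $\tau_i$, $e_i$ of the new crossings satisfy
$\sum\tau_i\le\tau$ and $\sum e_i\le e$. So there is $i$ with $\tau_i\le3\tau/m$ and $e_i\le3e/m$, and then
$$
\tau_i^{p-1}e_i<(3/m)^pc_0r^{dp/q}=\varkappa^pc_0\varrho^{dp/q}.
$$
This crossing again violates (\ref{cross}). Repeating the argument, we obtain crossings with radii
$r^{(k)}=(16m)^{-k}r$ and durations $\tau^{(k)}\le(3/m)^k\tau$. Thus $\tau^{(k)}/(r^{(k)})^{d/q}\to0$, which contradicts
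(\ref{crude}), because $d/p<d/q$. The claim is proved.

By the definition of $g$ we have $e\le r^{dp/q}H(\gamma)$, so every crossing satisfies
$\tau H(\gamma)^{1/(p-1)}\ge c$. If $|z(0)|\le\delta$ and $|z(1)|\ge2^n\delta$ with $\delta>0$, then the
given zigzag contains $n$ nonoverlapping crossings. Therefore $n\le C\tau H(\gamma)^{1/(p-1)}$, as required.
\end{proof}

We use Smirnov's theorem in the following form (see \cite[Theorem C]{S} and \cite{PS}).
Let $J$ be a bounded $\R^n$-valued measure on $\R^n$ whose divergence is a bounded measure. Then there is a
bounded nonnegative measure $\eta$ on Lipschitzian curves $\Gamma\colon[0,1]\to\R^n$ whose images under
$\Gamma\mapsto\Gamma(0)$ and $\Gamma\mapsto\Gamma(1)$ are the positive and negative parts of $\dv J$, such that
$\eta$-almost every curve lies in the support of $J$ and satisfies
$\Gamma'=|\Gamma'|\frac{dJ}{d|J|}(\Gamma)$ almost everywhere. The last two properties express the absence of
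cancellation in the decomposition.

\begin{proof}[Proof of Theorem \ref{th1}]
Let $Z_s$ be the set of points $x$ such that two zigzags starting at $(x,s)$ end at distinct points with
the same time coordinate. Let $Z_{s,k}$ be its part where $|x|\le k$ and the zigzags can be chosen with
durations at most $k$ and with ends at least $1/k$ apart. Comparing both zigzags with $\gamma_y$ by Lemma \ref{l2}, we get
$$
\ell_{Z_{s,k}}(y)\le\log(4k)+CkH(\gamma_y)^{1/(p-1)}.
$$
By (\ref{LH}), the set $Z_s$ is $(p-1)$-thin. Choose a Borel $(p-1)$-thin set $N_s\supset Z_s$.
If $x\notin N_s$, then exactly one trajectory passes through $(x,s)$, and every zigzag that meets its
graph is contained in this graph.

Let $(\mu_t)$ be a solution. Fix $s>0$ for which (\ref{weak2}) holds and set
$$
D=\{x\notin N_0\colon X_s(x)\notin N_s\},\quad D'=X_s(D).
$$
The set $D'$ has the same description with the moments $0$ and $s$ interchanged. Hence both sets are Borel,
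$X_s\colon D\to D'$ is a homeomorphism, and by Lemma \ref{l1} the complements of $D$ and $D'$ are $(p-1)$-thin.

Consider the measure $J=(b,1)\,\mu_t(dx)\,dt$ on $\R^d\times[0,s]$, extended by zero to $\R^{d+1}$. By (\ref{weak2}),
$$
\dv J=\nu\otimes\delta_0-\mu_s\otimes\delta_s.
$$
Since $dJ/d|J|=\pm(b,1)/|(b,1)|$, almost every curve in Smirnov's decomposition is a zigzag with both ends in
$\R^d\times\{0,s\}$. Let $A\subset D$ be a Borel set. If one end of such a zigzag belongs to the set
$(A\times\{0\})\cup(X_s(A)\times\{s\})$, then so does the other. Thus $\dv J$ vanishes on this set, that is,
$\mu_s(X_s(A))=\nu(A)$. We have proved that
$$
\mu_s|_{D'}=(\nu|_D)\circ X_s^{-1}.
$$
By Lemma \ref{l1}, the map $X_s$ takes $\M_{p-1}$ into itself and takes $(p-1)$-thin sets to $(p-1)$-thin sets.
This gives (ii) and the uniqueness in (i).

Finally, let $\nu\in\M_a$ with any $a\le p$. By Lemma \ref{l1}, $|\nu|(P_0)=0$ and $\nu\circ X_t^{-1}\in\M_a$.
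These measures satisfy (\ref{weak}) by the chain rule, and their variations do not exceed $\|\nu\|$.
\end{proof}

For nonnegative solutions the order can be raised by one, and no condition is needed at positive times.
Recall that $f\in L^{p,1}$ if $\int_0^\infty|\{|f|>\lambda\}|^{1/p}\,d\lambda<\infty$, and that this integral is equivalent to a norm.
For a compact set $E$ the inclusion $\ell_E\in L^{p,1}$ means that
\begin{equation}\label{lor}
\sum_{j=1}^\infty|E^{2^{-j}}|^{1/p}<\infty.
\end{equation}
It holds for every Carleson set of order greater than $p$.

\begin{theorem}\label{th2}
{\rm(i)} If {\rm(\ref{hb})} holds and $\nu\in\M_p$ is nonnegative, then $\nu\circ X_t^{-1}$ is the only nonnegative
solution to {\rm(\ref{e1})}.

{\rm(ii)} A set $A\subset\R^d$ is contained in $P_0$ for some field satisfying {\rm(\ref{hb})} and
$\nabla b\in L^1([0,T],L^{p,1})$ if and only if $A$ is covered by countably many compact sets satisfying
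{\rm(\ref{lor})}. The field can be chosen divergence free.

{\rm(iii)} A bounded nonnegative measure $\nu$ gives a unique nonnegative solution for all fields from {\rm(ii)} if and only if
it vanishes on all compact sets satisfying {\rm(\ref{lor})}.
\end{theorem}

Our constructions are assembled from the following pieces. A {\it move} is a divergence free field $w$ on
$\R^d\times[0,1]$ with compact support and finite {\it cost} $\int_0^1\|\nabla w_t\|_p\,dt$.
It {\it joins} $x$ to $y$ if some trajectory starts at $x$ and ends at $y$. It is {\it neutral} if it joins every
point to itself. The cost is not changed by rescaling or reversing time, and the similarity
$w\mapsto rw(\cdot/r,t)$ multiplies it by $r^{d/p}$. For fields supported in a fixed ball the cost dominates
$\int\|w_t\|_\infty\,dt$ up to a constant. So countably many such moves with summable costs can be performed one after
another, on intervals accumulating at the beginning or at the end, and their trajectories can be glued.

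That an incompressible Sobolev flow can collapse a segment is well known (see \cite{ACM}, \cite{FPR}).
We need this in the following form.

\begin{lemma}\label{l3}
For every segment $S$ with midpoint $z$ and length $l$ there is a neutral move, called the switch of $S$, that is
supported in the open ball $B(z,l)$ and joins any point of $S$ to any other. It is smooth in $x$ and independent of $t$ near almost every moment.
If finitely many switches have disjoint balls of total volume $V$, then their sum has cost at most
$CV^{1/p}$, even if the norm of $L^{p,1}$ is used in place of that of $L^p$.
\end{lemma}
\begin{proof}
By similarity, let $S=[-e_1,e_1]$. Take $\chi\in C_0^\infty(B(0,2))$ equal to $1$ on $B(0,1)$ and set
$\psi=\chi x_1x_2$, $v=(-\partial_2\psi,\partial_1\psi,0,\dots,0)$. Then $v(x)=-x$ on $S$.
Apply successively the fields $2^{-j}v(2^jx)$, $j=0,1,\dots$, each for time $\log2$, and compress the time intervals so that
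their total length is $1/2$. The $j$th step maps $2^{-j}S$ onto $2^{-j-1}S$, so all of $S$ arrives at the origin.
Then perform the reversed move. Each point of $\R^d$ can retrace its path, and from the origin one can return to any point of $S$.
For a sum of switches, the gradient at the $j$th step is bounded by $C$ and supported on a set of volume $2^{-jd}V$.
So this step costs at most $C(2^{-jd}V)^{1/p}$ in either norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
By the superposition principle \cite{A08}, every nonnegative solution is the family of one-time marginals of a nonnegative measure
on trajectories with initial marginal $\nu$. So it is unique if $\nu(P_0)=0$. Together with Lemma \ref{l1} this gives (i).
Conversely, let $\nu(P_0)>0$. By countability, there are a moment $t$ and two disjoint closed balls such that the compact set of
initial points from which both balls can be reached at time $t$ has positive measure. Make Borel selections of trajectories leading from this set to the first and to the
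second ball, and a common selection elsewhere. We obtain two weakly continuous nonnegative solutions that differ at time $t$.
Thus (iii) follows from (ii).

Let us prove (ii). The sublinear operator taking $\nabla b_t$ to $g(\cdot,t)$ is bounded on $L^r$ for all $r>q$, hence on
$L^{p,1}$ by interpolation. So for the fields in question the function $\Lambda(\gamma_y)$ belongs to $L^{p,1}$, and the
necessity follows from (\ref{pe}).

Now let $E$ satisfy (\ref{lor}). Take all main diagonals of all dyadic cubes of side $2^{-j}$ meeting $E$. They can be
divided into $C$ families such that the balls of the switches within each family are disjoint and have total volume at most $C|E^{2^{-j}}|$.
Performing these families in succession, we obtain a neutral move $w_j$ of cost at most $C|E^{2^{-j}}|^{1/p}$ in $L^{p,1}$.
In each of these cubes it joins the center of every dyadic child to all points of a diagonal, in particular to the center of the cube.
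Perform $\dots,w_{j_0+2},w_{j_0+1},w_{j_0}$ in this order; a similar passage through all dyadic scales is used in \cite{K}.
The resulting move is neutral, and its cost tends to zero as $j_0\to\infty$. For $x\in E$, a trajectory passing through the centers of the dyadic cubes containing $x$
starts at $x$ and can end at any point of a diagonal. For a sequence of sets $E_n$, perform such moves with costs at most $2^{-n}$ one after another.
By neutrality, $\bigcup_nE_n\subset P_0$. All the balls can be taken of radius at most $1$, so $\|b_t\|_p\le C\|\nabla b_t\|_p$ and (\ref{hb}) holds.
\end{proof}

Our last theorem shows that the order $p-1$ in Theorem \ref{th1} cannot be increased. In fact, a nonzero solution with
zero initial condition can be built from copies of any measure living on a Carleson set of higher order.

\begin{theorem}\label{th3}
Let $\sigma$ be a probability measure concentrated on a Carleson set $E$ of order $a>p-1$. Then there exist a Borel set $G$ with
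$\sigma(G)>0$, a compactly supported divergence free field $b\in L^\infty([0,T],W^{1,p})$ and a solution to {\rm(\ref{e1})} with
$\nu=0$ such that $\sup_t\|\mu_t\|<\infty$ and, for almost every $t$, the measure $\mu_t$ is a nonzero finite linear combination of
images of $\sigma|_G$ under smooth diffeomorphisms of $\R^d$.
\end{theorem}

A trajectory has to pass through $N$ scales one after another, whereas a signed solution can pass through all of them
simultaneously, at the price of multiplying its variation by $N$. To keep the variation bounded, we shall transport the mass in about $N$
portions, which multiplies the cost only by $N^{1-1/p}$. The main point is to act on $N$ scales at once
at almost the cost of one. For this we first shorten all the relevant segments by one common map, which makes
the balls of their switches disjoint. This map is a composition of alternating shears, a standard device in the theory of mixing.

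\begin{lemma}\label{l4}
Let $Q=[0,1)^d$, $1\le i\le d$, $k\ge3$, and
$$
\lambda=\Bigl(\frac{3-\sqrt5}{2}\Bigr)^{3k}\le\frac{9^{-k}}{4}.
$$
There exist a move $u$ supported in the interior of $Q$, smooth in $x$ and piecewise constant in $t$, with
$\int_0^1\|\nabla u_t\|_\infty\,dt\le Ck^4$, and a Borel set $W\subset Q$ with $|W|\le Ck^{-2}$, such that the following holds.
For $x\in Q\setminus W$ the ball $B(x,k^{-6}64^{-k})$ lies in $Q$, and on this ball the time-one map of $u$ is affine,
with a diagonal matrix whose $i$th entry is $\lambda$ and whose other entries are at least $1$.
\end{lemma}
\begin{proof}
The product of the shears $\bigl(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\bigr)$ and
$\bigl(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\bigr)$ is the symmetric matrix
$\bigl(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\bigr)$ with eigenvalues $(3\pm\sqrt5)/2$.
In a coordinate plane containing $e_i$ choose orthonormal coordinates $y_1,y_2$ such that $e_i$ is its contracting eigenvector.

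Let $\delta=k^{-3}$. Take a smooth $\delta$-periodic function $f$ with zero mean such that $|f|\le\delta$, $|f'|\le C/\delta$, and $f'=1$
outside the $\delta^2$-neighborhood of $\delta\mathbb{Z}$. Let $F$ be its primitive with $|F|\le\delta^2$. Let $\chi$ be a smooth function
supported inside $Q$, equal to $1$ at distance at least $\delta$ from $\partial Q$, with $|\nabla^j\chi|\le C\delta^{-j}$, $j\le2$.
The fields
$$
(\partial_{y_2},-\partial_{y_1})\bigl(\chi F(y_2)\bigr),\quad(-\partial_{y_2},\partial_{y_1})\bigl(\chi F(y_1)\bigr),
$$
whose remaining components are zero, are divergence free and have gradients bounded by $C/\delta$. Where $\chi=1$, they equal
$(f(y_2),0)$ and $(0,f(y_1))$. Let $W_0$ be the set of points of $Q$ that are within $3\delta$ of $\partial Q$ or have $y_1$ or $y_2$
within $2\delta^2$ of $\delta\mathbb{Z}$. Then $|W_0|\le C\delta$. For $x\in Q\setminus W_0$, the time-one maps of the two fields are affine on
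$B(x,\delta^2)$, and their matrices are the two shears.

Apply the second and the first field alternately, $3k$ times each, and rescale time to $[0,1]$. Let $W$ be the set of points that are in $W_0$ at the beginning of at
least one of these $6k$ steps. The steps preserve volume, so $|W|\le Ck\delta$. Since the shears have norm less than $2$, for
$x\notin W$ the composition is affine on $B(x,2^{-6k}\delta^2)$ and has the required matrix.
\end{proof}

Given a move and a solution for it satisfying (\ref{weak}) for all $s$, we call a moment {\it atomic} if, in some neighborhood of it,
the field is smooth in $(x,t)$ and the solution is a finite linear combination of Dirac measures.

\begin{proposition}\label{pr1}
Let $\sigma$ be as in Theorem {\rm\ref{th3}}. There is a Borel set $G$ with $\sigma(G)>0$ such that for every $\varepsilon>0$ one can find
a move $w$ and a solution $(\pi_t)_{t\in[0,1]}$ for it, supported in a ball and satisfying {\rm(\ref{weak})} for all $s$, for which almost every moment is atomic and
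$$
\pi_0=\sigma':=\sigma|_G/\sigma(G),\quad\pi_1=\delta_0,\quad\|\pi_t\|\le1+\varepsilon.
$$
\end{proposition}
\begin{proof}
{\it Step 1. The set $G$.}
Let $r_2=1$ and $r_n=3^{-k}r_{n-1}$ for $2^k<n\le2^{k+1}$, $k\ge1$. Intervals and cubes of rank $n$ are the half-open cells of the lattices
$r_n\mathbb{Z}$ and $r_n\mathbb{Z}^d$. Let $c_n(\xi)$ be the midpoint of the interval of rank $n$ containing $\xi\in\R$.
Each interval of rank $n-1$ consists of an odd number of intervals of rank $n$, so one of them is the middle one.

For $k\ge3$ write $N=2^k$ and call the cubes of rank $N/2$ {\it base cubes}. A point $x$ is {\it $k$-bad} if either one of its coordinates lies in
a middle interval of some rank $n\in(N,2N]$, or $x$ lies in one of the $d$ sets $W$ of Lemma \ref{l4} transferred by a homothety to its base cube.
The $k$-bad points form a $\mathbb{Z}^d$-periodic set of density at most $d(2/3)^k+Ck^{-2}$. Choose $k_0$ so large that the sum of these densities over $k\ge k_0$ is less than $1$ and
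\begin{equation}\label{small}
2\sqrt d\,r_N<k^{-6}64^{-k}r_{N/2}\quad\hbox{for } k\ge k_0.
\end{equation}
This is possible because $r_N/r_{N/2}=3^{-(k-1)N/2}$. The set of points that are not $k$-bad for any $k\ge k_0$ has positive Lebesgue measure.
By Fubini's theorem, some translate of it has positive $\sigma$-measure. Shifting all the lattices, we can assume that this is the set itself.
Let $G$ be its intersection with $E$.

Let $\sigma_n$ be obtained from $\sigma'$ by moving the mass of each cube of rank $n$ to its center. In the next two steps we fix $k\ge k_0$ and
transform $\sigma_{2N}$ into $\sigma_N$.

{\it Step 2. One move for $N$ scales.}
Let $Q$ be a base cube meeting $G$. For $x\in G\cap Q$, $N<n\le2N$ and $0\le i\le d$ set
$$
z^{n,i}=\bigl(c_{n-1}(x_1),\dots,c_{n-1}(x_i),c_n(x_{i+1}),\dots,c_n(x_d)\bigr).
$$
Thus $z^{n,0}$ and $z^{n,d}$ are the centers of the cubes of ranks $n$ and $n-1$ containing $x$.
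For $i\ge1$ the points $z^{n,i-1}$ and $z^{n,i}$ lie on the segment of length $r_{n-1}$ that is parallel to $e_i$ and has midpoint $z=z^{n,i}$.
As $x$ and $n$ vary, we obtain finitely many segments. Such a segment is called even or odd according to the parity of the position of the interval of rank $n-1$ containing $x_i$.
We surround it by the box
$$
\{y\colon|y_i-z_i|<r_{n-1},\ |y_l-z_l|<\lambda r_{n-1}\hbox{ for }l\ne i\}.
$$

Distinct segments of the same direction and parity have disjoint boxes. To check this, let them come from $(x,n)$ and $(x',n')$, with midpoints $z$ and $z'$.
If $n=n'$, then either $|z_i-z_i'|\ge2r_{n-1}$, or $|z_l-z'_l|\ge r_n>2\lambda r_{n-1}$ for some $l\ne i$. If $n<n'$, take any $l\ne i$.
Then $z_l=c_m(x_l)$ and $z_l'=c_{m'}(x_l')$, where $m\in\{n-1,n\}$ and $N<m+1\le m'\le2N$. The number $z_l$ is the midpoint of a middle interval of rank $m+1$.
The number $z_l'$ lies in the interval of rank $m+1$ containing $x_l'$, which is not a middle one. Hence
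$$
|z_l-z_l'|\ge r_{m+1}/2\ge9^{-k}r_{n-1}/2\ge2\lambda r_{n-1},
$$
and the boxes are again disjoint.

Fix a direction $i$ and a parity. Transfer the move of Lemma \ref{l4} to $Q$, and let $\Phi$ be its time-one map, a diffeomorphism of $Q$.
By (\ref{small}), each box lies in $Q$ and $\Phi$ is affine on it. So $\Phi$ takes our segment to a segment of length $\lambda r_{n-1}$, and the image of its box contains
the ball $B(\Phi(z),\lambda r_{n-1})$, which is the ball of the corresponding switch. These balls are therefore disjoint and lie in $Q$.
Perform the move of Lemma \ref{l4}, then the sum of all these switches, and then the reverse of the first move. Do this successively for all $2d$ choices of direction and parity.

We obtain a neutral move $v_Q$ supported inside $Q$ that joins $z^{n,i-1}$ to $z^{n,i}$ for all $x\in G\cap Q$, $N<n\le2N$ and $1\le i\le d$.
By Lemmas \ref{l3} and \ref{l4}, such moves performed simultaneously in $j$ distinct base cubes cost at most
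\begin{equation}\label{cost}
Ck^4(j\,r_{N/2}^d)^{1/p}.
\end{equation}

For fixed $x$ the points $z^{n,i}$ form a chain $y_0,y_1,\dots,y_{dN}$ leading from the center of the cube of rank $2N$ containing $x$ to the center of the cube of rank $N$.
Let $\alpha_j$ be a trajectory of $v_Q$ from $y_j$ to $y_j$, and let $\beta_j$ be a trajectory from $y_j$ to $y_{j+1}$. Then
\begin{equation}\label{signed}
\delta_{\alpha_0(t)}+\sum_{j=0}^{dN-1}\bigl(\delta_{\beta_j(t)}-\delta_{\alpha_j(t)}\bigr)
\end{equation}
is a solution for $v_Q$ that starts at $\delta_{y_0}$, ends at $\delta_{y_{dN}}$ and has variation at most $1+2dN$.

{\it Step 3. Transport in portions.}
Let $L=\lceil2dN/\varepsilon\rceil$ and let $j$ be the number of base cubes meeting $G$. List the atoms of $\sigma_{2N}$ one base cube after another and cut the list into $L$
consecutive portions of mass $1/L$, splitting atoms if necessary. If the $l$th portion involves $j_l$ base cubes, then $\sum_lj_l\le j+L$.
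We make $L$ rounds. In the $l$th round we perform the moves $v_Q$ in these $j_l$ cubes. The atoms of the $l$th portion evolve according to (\ref{signed}),
and all the remaining mass follows trajectories that return to their starting points. After the last round the solution equals $\sigma_N$, and its variation never exceeds
$1+2dN/L\le1+\varepsilon$.

The base cubes meeting $G$ lie within distance $\sqrt d\,r_{N/2}$ of $E$, and $\log(1/r_{N/2})\ge cN$. Since $\ell_E\in L^a$, we have
$(j+L)r_{N/2}^d\le C'N^{-a}$, where $C'$ denotes constants independent of $k$. By (\ref{cost}) and H\"older's inequality, all the rounds together cost at most
$$
Ck^4L^{1-1/p}\bigl((j+L)r_{N/2}^d\bigr)^{1/p}\le C'k^42^{-k(a-p+1)/p}.
$$
As $a>p-1$, these numbers are summable in $k$. Perform the constructed moves in the order $\dots,k_0+2,k_0+1,k_0$, and then bring the atoms of $\sigma_{2^{k_0}}$ to the origin,
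one by one, by finitely many switches. Since $\sigma_n\to\sigma'$ weakly, the resulting family satisfies (\ref{weak}) with initial measure $\sigma'$.
Almost every moment is atomic by construction.
\end{proof}

It remains to get rid of the atoms. To this end we insert into the solution smaller and smaller copies of the previous construction.
The idea of interweaving rescaled copies is due to Bru\`e, Colombo and Kumar \cite{BCK}.

\begin{proof}[Proof of Theorem \ref{th3}]
We construct moves $b^n$ and solutions $\mu^n$ for them, all supported in $B(0,2)$, satisfying (\ref{weak}) with $\nu=0$ for all $s$, and increasing sets
$O_n\subset[0,1]$, each a finite union of closed intervals, such that

(a) $\mu_t^n\ne0$ for $t>0$, and for $t\in O_n$ this measure is a finite linear combination of diffeomorphic images of $\sigma'$;

(b) $|[0,1]\setminus O_n|\le2^{-n}$, and almost every moment outside $O_n$ is atomic;

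(c) $\mu_t^{n+1}=\mu_t^n$ for $t\in O_n$, $\|\mu_t^{n+1}\|\le(1+2^{-n})\|\mu_t^n\|$ for all $t$, and the cost of $b^{n+1}-b^n$ is at most $2^{-n}$.

Let $b^0$ be the second half of the switch of $[-e_1,e_1]$, let $\gamma$ be its trajectory from $0$ to $e_1$, and set $\mu^0_t=\delta_{\gamma(t)}-\delta_0$, $O_0=\emptyset$.

Suppose that the $n$th objects are constructed. Choose finitely many disjoint compact intervals of atomic moments in $(0,1)\setminus O_n$ that cover at least three quarters of this set in measure.
Nothing is changed outside them. Let $I=[t_0,t_1]$ be one of them and let $\Phi_t$, $t\in I$, be the smooth volume preserving flow of $b^n$ with $\Phi_{t_0}={\rm id}$. On $I$ we have
$\mu_t^n=\sum_ic_i\delta_{\Phi_t(x_i)}$ with finitely many distinct points $x_i$ and $c_i\ne0$.

Take the pair $(w,\pi)$ from Proposition \ref{pr1} with $\varepsilon=2^{-n}$. Run it backwards on the first eighth of $I$, use the zero field on the middle three quarters,
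and run it forwards on the last eighth. Shrink this pair in space and translate it into each of the balls $B(x_i,\varrho)$, which for small $\varrho$ are disjoint and lie in $B(0,2)$.
Denote by $v$ the sum of the resulting fields and by $m_t$ the sum of the resulting solutions with coefficients $c_i$. Then $m_t$ is a solution for $v$ that equals $\mu^n_{t_0}$ at both ends of $I$.
For $t\in I$ set
$$
b_t^{n+1}=b_t^n+(D\Phi_t\,v_t)\circ\Phi_t^{-1},\quad\mu_t^{n+1}=m_t\circ\Phi_t^{-1}.
$$
The new field is divergence free, since $\Phi_t$ preserves volume. Testing the equation for $m_t$ with $\psi\circ\Phi_t$ shows that $\mu^{n+1}$ is a solution for it, and
$\mu^{n+1}$ agrees with $\mu^n$ at the ends of $I$. The added cost is $O(\varrho^{d/p})$ as $\varrho\to0$, so (c) holds for small $\varrho$. Add the middle parts of the chosen intervals to $O_n$.
Then (b) holds because $(3/4)^2>1/2$, and (a) holds by construction and because $m_t(B(x_i,\varrho))=c_i\ne0$.

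By (c), the fields $b^n$ converge in $L^1([0,1],W^{1,p})$, hence in $L^1([0,1],L^\infty)$, to a move $b$. The variations $\|\mu_t^n\|$ are uniformly bounded, and for almost every $t$
the sequence $\mu^n_t$ is eventually equal to a measure $\mu_t$ of the required form. So we can pass to the limit in (\ref{weak}). The change of time used in the proof of
Theorem \ref{th1}, followed by a linear one, gives a field in $L^\infty([0,T],W^{1,p})$.
\end{proof}

\section{Corollaries and examples}

We first derive the two thresholds announced in the introduction.

\begin{corollary}\label{c1}
Let $a>0$.

{\rm(i)} Problem {\rm(\ref{e1})} has a unique solution with $\mu_t\in\M_a$ for almost all $t$, for every $\nu\in\M_a$ and every field satisfying {\rm(\ref{hb})}, if and only if $a\le p-1$.

{\rm(ii)} It has a unique nonnegative solution for every nonnegative $\nu\in\M_a$ and every field satisfying {\rm(\ref{hb})} if and only if $a\le p$.
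\end{corollary}
\begin{proof}
For $a\le p$ a solution with values in $\M_a$ was found at the end of the proof of Theorem \ref{th1}. Uniqueness in the stated ranges follows from Theorems \ref{th1} and \ref{th2}.
The measure $\sigma_a$ from Example \ref{ex1} belongs to $\M_a$ and is concentrated on a Carleson set of every smaller order. If $a>p$, apply Theorem \ref{th2}(iii) to it.
If $a>p-1$, apply Theorem \ref{th3}. Diffeomorphisms preserve Carleson sets of each order, so the resulting nonzero solution takes values in $\M_a$.
\end{proof}

In particular, condition (\ref{fr}) guarantees the uniqueness of a nonnegative solution precisely when $a\le p$.
The next corollary shows that no essentially larger class of signed measures can replace $\M_{p-1}$.

\begin{corollary}\label{c2}
Let $\mathcal{L}$ be a linear space of bounded measures on $\R^d$ that is invariant under restrictions to Borel sets and under smooth diffeomorphisms. Suppose that, for every compactly supported divergence free field
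$b\in L^\infty([0,T],W^{1,p})$, the only solution with $\nu=0$, $\sup_t\|\mu_t\|<\infty$ and $\mu_t\in\mathcal{L}$ for almost all $t$ is zero. Then $\mathcal{L}\subset\M_a$ for every $a>p-1$.
\end{corollary}
\begin{proof}
Otherwise, by the Hahn decomposition, $\mathcal{L}$ contains a probability measure concentrated on a Carleson set of order $a>p-1$. This contradicts Theorem \ref{th3}.
\end{proof}

\begin{remark}\rm
Take $\sigma=\sigma_p$ in Theorem \ref{th3}. By Lemma \ref{l1}, for almost every $t$ the measure $\mu_t$ is then concentrated on points through which exactly one trajectory passes.
Nevertheless the solution is nonzero and starts from zero. Thus, even for continuous divergence free Sobolev fields, the uniqueness of trajectories through $|\mu_t|\,dt$-almost every point
does not imply that a signed solution is transported by the flow.
\end{remark}

The solution $\nu\circ X_t^{-1}$ is also the one produced by smoothing and by vanishing viscosity, the two procedures discussed in \cite{BDRS}.
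No uniform bound on the derivatives or the divergence of the approximations is needed.

\begin{corollary}\label{c3}
Let {\rm(\ref{hb})} hold and $\nu\in\M_p$. Let $b^k$ be bounded smooth fields with bounded derivatives such that $\int_0^T\|b_t^k-b_t\|_\infty\,dt\to0$, and let $0\le\varepsilon_k\to0$. Then the solutions to
$$
\partial_t\mu^k-\varepsilon_k\Delta\mu^k+\dv(b^k\mu^k)=0,\quad\mu^k|_{t=0}=\nu
$$
converge weakly to $\nu\circ X_t^{-1}$ for every $t$.
\end{corollary}
\begin{proof}
The measure $\mu_t^k$ is the integral with respect to $\nu(dx)$ of the law of the solution to
$$
x_k(t)=x+\int_0^tb^k(x_k(s),s)\,ds+\sqrt{2\varepsilon_k}\,\omega(t),
$$
where $\omega$ is a Wiener process. For every continuous path $\omega$ the sequence $x_k$ is precompact in $C([0,T],\R^d)$, and its limit points are trajectories of $b$ starting at $x$.
So $x_k(t)\to X_t(x)$ if $x\notin P_0$. Since $|\nu|(P_0)=0$, it remains to apply the dominated convergence theorem.
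\end{proof}

Hausdorff dimension does not decide whether a measure is admissible. The measures $\sigma_a$ have dimension $d$, but give nonuniqueness if $a>p$. The next example goes in the opposite direction.

\begin{example}\rm
Equip the space of probability measures on $\R^d$ with the weak topology. All measures outside a set of first category belong to $\bigcap_{a>0}\M_a$ and are concentrated on sets of Hausdorff dimension zero.
In particular, for a typical initial measure Theorem \ref{th1}(i) applies simultaneously to all $p>d$ and all fields satisfying (\ref{hb}).
\end{example}
\begin{proof}
Fix $m\in\mathbb{N}$. By Fatou's lemma, the nonempty compact sets $E\subset\{|x|\le m\}$ with $\int\ell_E^{1/m}\,dx\le m$ form a compact family in the Hausdorff metric. The function
$(\nu,E)\mapsto\nu(E)$ is upper semicontinuous. So the measures with $\nu(E)\ge1/m$ for some $E$ in this family form a closed set. It contains no absolutely continuous measure, hence is nowhere dense.
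A measure outside all these sets belongs to every $\M_a$.

Next, consider the measures that give mass greater than $1-2^{-m}$ to some finite union $U_m$ of open balls whose radii satisfy $\sum r_i^{1/m}<2^{-m}$. They form an open set, which is dense because it contains all finitely supported
probability measures. A measure belonging to all these sets is concentrated on $\liminf U_m$, and this set has dimension zero.
\end{proof}

\begin{remark}\label{open}\rm
The exponents in Corollary \ref{c1} are exact, and Theorem \ref{th2}(iii) is a criterion for an individual measure. For the space $W^{1,p}$ itself we do not obtain such a criterion.
We do not know whether a nonnegative measure that belongs to all $\M_a$ with $a>p$, but not to $\M_p$, can give uniqueness for all fields satisfying (\ref{hb}).
Nor do we know whether there is a class as in Corollary \ref{c2} that is strictly larger than $\M_{p-1}$.
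\end{remark}

\begin{thebibliography}{99}

\bibitem{ACM} G. Alberti, G. Crippa, A.L. Mazzucato, Exponential self-similar mixing by incompressible flows, J. Amer. Math. Soc. 32 (2019), 445--490.

\bibitem{A04} L. Ambrosio, Transport equation and Cauchy problem for $BV$ vector fields, Invent. Math. 158 (2004), 227--260.

\bibitem{A08} L. Ambrosio, Transport equation and Cauchy problem for non-smooth vector fields, Lecture Notes in Math. 1927 (2008), 1--41.

\bibitem{AB} L. Ambrosio, P. Bernard, Uniqueness of signed measures solving the continuity equation for Osgood vector fields, Rend. Lincei Mat. Appl. 19 (2008), 237--245.

\bibitem{AF} L. Ambrosio, A. Figalli, Almost everywhere well-posedness of continuity equations with measure initial data, C. R. Math. Acad. Sci. Paris 348 (2010), 249--252.

\bibitem{BDRS} V.I. Bogachev, G. Da Prato, M. R\"ockner, S.V. Shaposhnikov, On the uniqueness of solutions to continuity equations, J. Differential Equations 259 (2015), 3854--3873.

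\bibitem{BG} P. Bonicatto, N.A. Gusev, Non-uniqueness of signed measure solutions to the continuity equation in presence of a unique flow, Rend. Lincei Mat. Appl. 30 (2019), 511--531.

\bibitem{BCD} E. Bru\`e, M. Colombo, C. De Lellis, Positive solutions of transport equations and classical nonuniqueness of characteristic curves, Arch. Ration. Mech. Anal. 240 (2021), 1055--1090.

\bibitem{BCK} E. Bru\`e, M. Colombo, A. Kumar, Sharp nonuniqueness in the transport equation with Sobolev velocity field, arXiv:2405.01670.

\bibitem{CC} L. Caravenna, G. Crippa, A directional Lipschitz extension lemma, with applications to uniqueness and Lagrangianity for the continuity equation, Comm. Partial Differential Equations 46 (2021), 1488--1520.

\bibitem{Ca} L. Carleson, Sets of uniqueness for functions regular in the unit circle, Acta Math. 87 (1952), 325--345.

\bibitem{CS} R. Colombo, M. Sorella, On the optimal uniqueness of signed solutions for the continuity equation with Sobolev velocity fields, arXiv:2612.02149.

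\bibitem{CDL} G. Crippa, C. De Lellis, Estimates and regularity results for the DiPerna--Lions flow, J. Reine Angew. Math. 616 (2008), 15--46.

\bibitem{DL} R.J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math. 98 (1989), 511--547.

\bibitem{FPR} C.L. Fefferman, B.C. Pooley, J.L. Rodrigo, Non-conservation of dimension in divergence-free solutions of passive and active scalar systems, arXiv:1905.05728.

\bibitem{H} L. Huysmans, The sharp well-posedness threshold for transport and applications to fluid equations, arXiv:2612.05928.

\bibitem{IN} O. Ivrii, A. Nicolau, Beurling--Carleson sets, inner functions and a semi-linear equation, arXiv:2210.01270.

\bibitem{K} A. Kumar, Nonuniqueness of trajectories on a set of full measure for Sobolev vector fields, arXiv:2301.05185.

\bibitem{PS} E. Paolini, E. Stepanov, Decomposition of acyclic normal currents in a metric space, J. Funct. Anal. 263 (2012), 3358--3390.

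\bibitem{S} S.K. Smirnov, Decomposition of solenoidal vector charges into elementary solenoids, and the structure of normal one-dimensional flows, St. Petersburg Math. J. 5 (1994), 841--867.

\end{thebibliography}

\end{document}
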